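\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Intransitive graph-restrictive groups: a short proof]{A short proof that
intransitive graph-restrictive groups are semiregular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B25; Secondary 05E18}

\keywords{vertex-transitive, graph-restrictive, semiregular, coset graph}

\begin{abstract}
A permutation group $L$ is \emph{graph-restrictive} if vertex-stabilisers have
bounded order among the vertex-transitive groups of automorphisms of finite
connected graphs whose local action is $L$. Spiga and Verret proved that the
intransitive groups with this property are exactly the semiregular ones, using
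Bass--Serre theory and residual finiteness. We give a short proof which needs
neither: the required graphs are coset graphs of explicit finite permutation
groups.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are finite and simple, and permutation groups are finite and
act on the right. Suppose that $\Gamma$ is a connected graph and that
$G\leq\Aut(\Gamma)$ is transitive on its vertices. The stabiliser $G_v$ of a
vertex $v$ induces a permutation group on the set $\Gamma(v)$ of neighbours of
$v$. We call the pair $(\Gamma,G)$ \emph{locally-$L$} when this induced group is
permutation isomorphic to $L$. The following notion is due to
Verret~\cite{Verret} for transitive groups, and to Spiga and Verret~\cite{SV} in
general.

\begin{definition}
We call a permutation group $L$ \emph{graph-restrictive} when the orders $|G_v|$
are bounded as $(\Gamma,G)$ ranges over the locally-$L$ pairs and $v$ over the
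vertices of $\Gamma$.
\end{definition}

Poto\v{c}nik, Spiga and Verret~\cite[Conjecture~3]{PSV} conjectured that the
transitive graph-restrictive groups are precisely the semiprimitive ones, and
proved that semiprimitivity is necessary. (Here \emph{semiregular} means that
only the identity fixes a point, and \emph{semiprimitive} means that every
intransitive normal subgroup is semiregular.) The intransitive case was settled
in~\cite{SV} by the next theorem, of which we give a new proof.

\begin{theorem}[Spiga and Verret]\label{theo:main}
If a permutation group is intransitive and graph-restrictive, then it is
semiregular.
\end{theorem}

The converse is well known. If $L$ is semiregular and $(\Gamma,G)$ is
locally-$L$, then an element of $G$ fixing two adjacent vertices fixes all their
neighbours, and so, by connectedness, is the identity. Thus $G_v$ is faithful on
$\Gamma(v)$ and $|G_v|=|L|$. This gives the characterisation stated
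in~\cite{SV}.

\begin{corollary}
For intransitive permutation groups, being graph-restrictive is equivalent to
being semiregular.
\end{corollary}

The proof in~\cite{SV}, which is the only earlier one we know of, starts from a
graph of groups. It lets the fundamental group act on the Bass--Serre tree,
determines the local action and the kernel, shows that the group is residually
finite, and finally passes to a finite quotient which preserves the local
action. Residual finiteness plays the same role in the related results
of~\cite{PSV} and~\cite{MSV}.

We keep the vertex-stabiliser $L\times L_{\omega_1}^n$ and the two reversals of
its coordinates from~\cite[Section~2.1]{SV}. What is new is to realise them on a
finite set with one extra point $\infty$, and to multiply the reversals by
transpositions moving $\infty$. The group they generate is then finite from the
outset, and both faithfulness and the local action can be read off from the
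images of $\infty$. Coset graphs go back to Sabidussi~\cite{Sabidussi}, and
Conder and Walker~\cite{CW} already used explicit permutations to build
$4$-valent graphs with large vertex-stabilisers. Transpositions through a common
point are familiar as the generators of the star graph~\cite{AK}. No result from
any of these papers is assumed below.

\section{Proof of Theorem~\ref{theo:main}}
Fix an intransitive group $L\leq\Sym(\Omega)$ which is not semiregular, and an
integer $n\geq 1$. Choose one point from each orbit of $L$, say
$\omega_1,\ldots,\omega_k$, in such a way that $H:=L_{\omega_1}\neq 1$. Note
that $k\geq 2$. We construct a locally-$L$ pair whose vertex-stabilisers have
order $|L||H|^n$.

\subsection{The construction}
The group $H$ acts faithfully on $\Delta_0:=\Omega\setminus\{\omega_1\}$. Take
$n$ further copies $\Delta_1,\ldots,\Delta_n$ of $\Delta_0$ and a new point
$\infty$, and form the disjoint union
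\[
X:=\{\infty\}\sqcup\underbrace{\{\omega_1\}\sqcup\Delta_0}_{\Omega}
\sqcup\,\Delta_1\sqcup\cdots\sqcup\Delta_n.
\]
Let
\[
A:=L\times H^n\leq\Sym(X),
\]
where $L$ acts on $\Omega$, the $j$th copy of $H$ acts on $\Delta_j$, and each
factor fixes all other points. In particular, $A$ fixes $\infty$ and induces $L$
on $\Omega$.

Let $r\in\Sym(X)$ reverse the list $\Delta_0,\Delta_1,\ldots,\Delta_n$, and let
$s\in\Sym(X)$ reverse the list $\Delta_1,\ldots,\Delta_n$. That is, $r$ sends
each point of $\Delta_j$ to its copy in $\Delta_{n-j}$ for $0\leq j\leq n$,
while $s$ sends each point of $\Delta_j$ to its copy in $\Delta_{n+1-j}$ for
$1\leq j\leq n$, and points outside the respective list are fixed. Put
\[
b_1:=(\infty\ \omega_1)\,r,\qquad
b_i:=(\infty\ \omega_i)\,s\quad(2\leq i\leq k),\qquad
G:=\langle A,b_1,\ldots,b_k\rangle\leq\Sym(X).
\]
Finally, let $\Gamma$ be the graph whose vertices are the right cosets of $A$ in
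$G$ and whose edges are the pairs $\{Ag,Ab_ig\}$ with $g\in G$ and
$1\leq i\leq k$.

\subsection{Results about the group $G$ and the graph $\Gamma$}

\begin{lemma}\label{lem:group}
Each $b_i$ is an involution which swaps $\infty$ with $\omega_i$ and normalises
$A_{\omega_i}$. Moreover, $G$ is transitive on $X$.
\end{lemma}
\begin{proof}
The two factors of $b_i$ have disjoint supports and square to the identity, so
$b_i$ is an involution swapping $\infty$ with $\omega_i$. The transposition
$(\infty\ \omega_i)$ centralises $A_{\omega_i}$, because this group fixes both
points. Conjugation by $r$ permutes the $n+1$ factors of
$A_{\omega_1}=H\times H^n$, and conjugation by $s$ centralises the first factor
of $A_{\omega_i}=L_{\omega_i}\times H^n$ and permutes the others. Hence $b_i$
normalises $A_{\omega_i}$ for every $i$.

The $G$-orbit of $\infty$ contains every $\omega_i$, so it contains $\Omega$
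and, in particular, $\Delta_0$. For $0\leq j<n$ we have
$\Delta_j^{b_1b_2}=\Delta_{n-j}^{b_2}=\Delta_{j+1}$. This orbit is therefore
all of $X$.
\end{proof}

\begin{lemma}\label{lem:graph}
With $G$ acting by right multiplication, $(\Gamma,G)$ is a locally-$L$ pair, and
the stabiliser of the vertex $v=A$ is the group $A$.
\end{lemma}
\begin{proof}
Since $b_i$ moves $\infty$, it is not in $A$, and so $\Gamma$ has no loops.
Right multiplication preserves the edges and is transitive on the vertices, and
$G_v=A$. The stabiliser of the connected component of $v$ contains $A$ and every
$b_i$, so it is $G$; thus $\Gamma$ is connected. An edge $\{Ag,Ab_ig\}$ contains
$v$ exactly when $g\in A$ or $g\in b_i^{-1}A=b_iA$, and hence
\[
\Gamma(v)=\{Ab_ia\mid 1\leq i\leq k,\ a\in A\}.
\]

As $A$ fixes $\infty$, the rule
\[
\varphi(Ag):=\infty^g
\]
defines a $G$-equivariant map from the vertex-set of $\Gamma$ to $X$. It is
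surjective by Lemma~\ref{lem:group}. An element of $G$ fixing every vertex
therefore fixes every point of $X$, and so is the identity. Thus
$G\leq\Aut(\Gamma)$.

Since $\varphi(Ab_ia)=\omega_i^a$, the map $\varphi$ takes $\Gamma(v)$ onto
$\Omega$. To see that it is injective on $\Gamma(v)$, suppose that
$\omega_i^a=\omega_j^{a'}$ with $a,a'\in A$. Then $i=j$ and $a'=ca$ for some
$c\in A_{\omega_i}$. By Lemma~\ref{lem:group} we have $b_icb_i^{-1}\in A$,
whence
\[
Ab_ja'=A(b_icb_i^{-1})b_ia=Ab_ia.
\]
So $\varphi$ restricts to an $A$-equivariant bijection from $\Gamma(v)$ to
$\Omega$, and $A$ induces $L$ on $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Lemma~\ref{lem:graph} provides, for each $n\geq 1$, a locally-$L$ pair with
vertex-stabilisers of order $|A|=|L||H|^n\geq 2^n$. Hence an intransitive group
$L$ which is not semiregular cannot be graph-restrictive. \qed

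\end{document}
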